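\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\bpn}{BP\langle n\rangle}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\len}{\operatorname{len}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Central Stable Operations at Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez and Whitehouse showed that the central stable operations of degree zero
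for $BP$ are those coming from $K$-theory. We prove the same for $\bpn$ and
$E(n)$, for every prime $p$ and every $n\geq1$. The main step is a vanishing
theorem, by which stable $\bpn$ operations of degree less than $2p^{n+1}-1$ are
determined by their actions on coefficients. This bound is sharp. We also deduce
Lee's conjecture on the uniqueness of $\bpn$ at the prime $2$, and the
projectivity of $E(n)_*E(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ and $G$ be the connective and periodic Adams summands of $p$-local
complex $K$-theory. G\'alvez and Whitehouse~\cite{gw} proved that the centre of
$BP^0(BP)$ consists of infinite sums of Adams operations and is isomorphic to
$g^0(g)$. Strong and Whitehouse~\cite{sw} gave an additive unstable version.
For $p$ odd, this was extended to the truncated theories $\bpn$
in~\cite{gw2}, by means of Wilson's splittings. Those splittings have no stable
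counterpart, and the argument does not apply to stable operations.

Here we settle the stable problem, in both its connective and periodic forms.
For every prime $p$ and every $n\geq 1$, we show that
$$
Z\left(\bpn^0(\bpn)\right)\cong g^0(g)
\quad\text{and}\quad
Z\left(E(n)^0(E(n))\right)\cong G^0(G),
$$
where corresponding operations act by the same scalars on coefficients
(Theorems~\ref{mainconn} and~\ref{mainper}). The outline is that
of~\cite{gw,gw2}: central operations are diagonal, and diagonal operations obey
the congruences of $K$-theory. The work lies in showing that stable operations
act faithfully on coefficients and that there are enough of them.

For $\bpn$, this is a question about the Adams spectral sequence for self-maps,
which was studied by Adams and Priddy~\cite{ap} for $n=1$, and by Angeltveit and
Lind~\cite{al} and Lee~\cite{lee} in general. Lee, repairing an argument
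of~\cite{al}, obtains a vanishing line for classes of odd degree when $p$ is odd
or $n\leq2$. He proves that $\bpn$ has enough self-maps, and is determined by its
cohomology, when $p$ is odd or $n\leq 3$. The remaining cases are his
Conjecture~1.5. We need to control classes of even degree as well, at all primes.
Our method is to factor an additive polynomial into linear factors, which reduces
the calculation to $n$ copies of the height one case. It yields a description of
all operations of degree less than $2p^{n+1}-1$ (Theorem~\ref{ops}) and a proof
of Lee's conjecture (Corollary~\ref{unique}).

For $E(n)$, we use these operations to show that $E(n)_*E(n)$ is projective over
$E(n)_*$ (Theorem~\ref{proj}). This can be compared with the freeness theorems of
Adams and Clarke~\cite{ac}, for $K$-theory, and of Baker~\cite{baker}, for the
localization of $E(n)$ at the ideal $I_n$.

Section~2 recalls the facts we need and Section~3 contains the vanishing theorem.
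Operations are constructed in Sections~4 and~5, and the last three sections
determine the centres.

\section{Adams Operations and Cooperations}

Fix a prime $p$ and an integer $n\geq1$. We use Araki's generators $v_i$ of
$BP_*$, with $v_0=p$, and put $I_h=(v_0,\dots,v_{h-1})$. Write $R=\bpn$, so that
$R_*=\Zpl[v_1,\dots,v_n]$, and let $\rho:BP\to R$ be the projection. Recall that
$BP\langle1\rangle\simeq g$ and $E(1)\simeq G$. For $p=2$, these are $ku_{(2)}$
and $KU_{(2)}$.

For $\alpha\in\Zpl^\times$, the Adams operation $\Psi^\alpha$ of $g$ or $BP$ acts
on $\pi_{2i}$ as multiplication by $\alpha^i$. If $p$ is odd, choose $q$
primitive modulo $p^2$ and set
$$
\varphi_m=\prod_{i=0}^{m-1}\left(\Psi^q-q^{(p-1)i}\right).
$$
If $p=2$, let $\varphi_m$ be the polynomial in $\Psi^3$ and $\Psi^{-1}$ denoted
by $\zeta_m$ in~\cite[Section 8]{ccw} and~\cite{gw}. In both cases $\varphi_m$
kills the coefficient groups of degree less than $2(p-1)m$.

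\begin{theorem}[{\cite[Theorems 4.4 and 8.2]{ccw}, \cite[Section 5]{gw}}]
\label{known}
Each element of $g^0(g)$ has a unique expression $\sum_{m\geq0}a_m\varphi_m$ with
$a_m\in\Zpl$, and is determined by its action on coefficients. Each such sum also
defines an element of $BP^0(BP)$.\qed
\end{theorem}

Let $W=R_*(BP)=R_*[t_1,t_2,\dots]$, let $w_k\in W$ be the image of
$\eta_R(v_k)$, and put
$$
V=W/(w_{n+1},w_{n+2},\dots).
$$
We write $\Hom^k$ for homomorphisms lowering degree by $k$. There is an
isomorphism $R^k(BP)\cong\Hom^k_{R_*}(W,R_*)$, and the map corresponding to a
functional $\phi$ acts on coefficients as $\phi\eta_R$. Rationally, $W$ is
polynomial over $R_*\otimes\Q$ on the $w_k$, so
\begin{equation}\label{rational}
V\otimes\Q=(R_*\otimes\Q)[w_1,\dots,w_n].
\end{equation}

Let $\m=(p,v_1,\dots,v_n)\subset R_*$. The identity
$\sum^F t_i\eta_R(v_j)^{p^i}=\sum^F v_it_j^{p^i}$ of~\cite[Appendix A2]{rav}
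has the following standard consequences. For $k>n$,
\begin{equation}\label{modsquare}
w_k\equiv\sum_{i=0}^n v_it_{k-i}^{p^i}\mod \m^2W.
\end{equation}
For $0\leq h\leq n$, we have $w_h\equiv v_h$ modulo $I_h$ and, for $k>h$,
\begin{equation}\label{modIh}
w_k\equiv v_ht_{k-h}^{p^h}-v_h^{p^{k-h}}t_{k-h}+z\mod I_hW,
\end{equation}
for some $z\in R_*[t_1,\dots,t_{k-h-1}]$.

\begin{definition}
For $0\leq h\leq n$, let $B_h$ be the set of finitely supported sequences
$\gamma=(\gamma_1,\gamma_2,\dots)$ of non-negative integers with $\gamma_i<p^h$
for all $i>n-h$.
\end{definition}

\begin{lemma}\label{fibres}
Let $R_*\to\kappa$ be a ring map to a field, which kills $I_h$ but not $v_h$,
where $0\leq h\leq n$. Then $w_{n+1},w_{n+2},\dots$ is a regular sequence in
$\kappa\otimes_{R_*}W$. The quotient $\kappa\otimes_{R_*}V$ has basis
$\{t^\gamma\mid\gamma\in B_h\}$, and multiplication by $w_n$ is injective on it.
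\end{lemma}

\begin{proof}
By~(\ref{modIh}), for $k>h$ the element $w_k$ is, up to a non-zero scalar, a
monic polynomial of degree $p^h$ in $t_{k-h}$ over
$\kappa[t_1,\dots,t_{k-h-1}]$. This gives regularity and the basis. It also shows
that the quotient is free over the domain $\kappa[t_1,\dots,t_{n-h}]$, of which
$w_n$ is a non-zero element.
\end{proof}

\section{A Vanishing Theorem}

This section is purely algebraic. Let $S=\Fp[v_0,\dots,v_n]$, where $v_0$ is now
an indeterminate, and consider the Koszul complex
$$
K=S[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),
\qquad
\partial\tau_k=f_k=\sum_{i=0}^n v_i\xi_{k-i}^{p^i}.
$$
Let $K_s$ be the part of exterior degree $s$ and let $M=H_0(K)$. The differential
preserves three gradings.
\begin{enumerate}
\item The \emph{degree} of $v_k$, $\xi_k$ and $\tau_k$ is $p^k-1$.
\item The \emph{length} of $v_k$ and $\tau_k$ is $1$, and that of $\xi_k$ is $0$.
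\item The \emph{weight} of $\xi_k$ and $\tau_k$ is $p^k$, and that of $v_k$
is $0$.
\end{enumerate}
The last is, up to a factor, the Brown--Gitler weight used in~\cite{al,lee}. The
part of $K$ of each weight is a finite complex of finitely generated free
$S$-modules.

\begin{definition}
An $S$-linear map $K_s\to S$ has \emph{type} $(s,c,e)$ if it raises degree by $e$
and takes each monomial in the $\xi_k$ and $\tau_k$ to a form of length $c$.
Composition with $\partial$ changes type $(s,c,e)$ to type $(s+1,c+1,e)$. We
write $H^{s,c,e}$ for the cohomology of the resulting complex.
\end{definition}

The maps of each type form a finite-dimensional vector space. The groups
$H^{0,c,e}$ consist of the homogeneous elements of $\Hom_S(M,S)$.

\begin{theorem}\label{vanish}
If $s\geq1$ and $H^{s,c,e}\neq0$, then $e+c\leq 1-p^{n+1}$.
\end{theorem}

The proof needs some preparation. We use Ore's twisted
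polynomials~\cite{ore}, in a symbol $F$ satisfying $Fx=x^pF$. Observe that $f_k$
is the coefficient of $F^k$ in the product of $\sum v_iF^i$ and
$\xi=\sum_{k\geq1}\xi_kF^k$. Let $T=\Fp[a_1,b_1,\dots,a_n,b_n]$ and
$u_j=a_j+b_jF$. Define a ring map $S\to T$ by
$$
\sum_{i=0}^n v_iF^i=u_1u_2\cdots u_n.
$$
This preserves degree if we put $\deg a_j=0$ and $\deg b_j=p-1$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and let
$\epsilon_{n+1}=0$. Give $a_j$ \emph{multidegree} $\epsilon_j-\epsilon_{j+1}$ and
$b_j$ multidegree $\epsilon_j-p\epsilon_{j+1}$. Then each $v_i$ has multidegree
$\epsilon_1$. We define length on $T$ to be the coefficient of $\epsilon_1$. Let
$T'\subseteq T$ be the part with multidegree in $\Z\epsilon_1$.

Let $Y=(\mathbb{A}^2\setminus0)^n\subset\Spec T$ be the locus where no pair
$(a_j,b_j)$ vanishes. Twisted polynomials over a field have no zero divisors, so
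$Y$ is also the locus where some $v_i$ does not vanish.

\begin{lemma}\label{split}
The map $S\to T'$ has an $S$-linear retraction which preserves degree and length.
\end{lemma}

\begin{proof}
The ring $T'$ is spanned by the monomials $\prod a_j^{\alpha_j}b_j^{\beta_j}$
such that $\alpha_{j+1}+\beta_{j+1}=\alpha_j+p\beta_j$ for $1\leq j<n$. These
$n-1$ equations are independent and have a solution in positive integers, given
by $v_0v_n$. So $T'$ is a finitely generated domain of dimension $n+1$.

A non-constant monomial of $T'$ has $\alpha_j+\beta_j>0$ for every $j$. It
therefore has positive length and vanishes outside $Y$. Hence some power of it
lies in $(v_0,\dots,v_n)T\cap T'=(v_0,\dots,v_n)T'$. By the graded Nakayama
lemma, $T'$ is a finite $S$-module, and comparing dimensions shows that
$S\to T'$ is injective. A regular ring containing a field is a direct summand of
every module-finite extension~\cite{hochster}. Take the component of degree and
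length zero of any retraction.
\end{proof}

Let $\varsigma(r)$ be the sum of the base $p$ digits of $r$, and let
$\nu(r)=(r-\varsigma(r))/(p-1)$. The next lemma is the height one calculation, a
form of the classical description of the cooperations of connective $K$-theory.

\begin{lemma}\label{rankone}
Consider the Koszul complex over $\Fp[a,b][x_m,x_{m+1},\dots]$ on the elements
$ax_k+bx_{k-1}^p$, for $k>m$. As a complex of sheaves on
$\mathbb{A}^2\setminus0$, it resolves the free module with basis
$x_m^r/a^{\nu(r)}$, for $r\geq0$.
\end{lemma}

\begin{proof}
Where $a$ is invertible, the sequence is regular and the quotient has basis the
$x_m^r$. Where $b$ is invertible, its terms have leading monomials $x_{k-1}^p$
with respect to total degree in the $x$'s. So it is again regular, and the
quotient has basis the products $\prod_ix_{m+i}^{r_i}$ with $0\leq r_i<p$. On the
overlap,
$x_{m+i}=(-b/a)^{(p^i-1)/(p-1)}x_m^{p^i}$. For $r=\sum r_ip^i$, this gives
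$$
x_m^r/a^{\nu(r)}=(-b)^{-\nu(r)}\prod_ix_{m+i}^{r_i}.
$$
These elements thus form a basis on each of the two open sets.
\end{proof}

\begin{definition}
A \emph{symbol} is a family of integers $(\alpha_j,\beta_j,r_j)_{1\leq j\leq n}$
with the following properties.
\begin{enumerate}
\item Each $r_j\geq0$, and each pair $(\alpha_j,\beta_j)$ is either
\emph{non-negative}, with both entries $\geq0$, or \emph{negative}, with both
entries $<0$.
\item The numbers $d_j=\alpha_j+\beta_j-\nu(r_j)$ satisfy, for $1\leq j<n$,
\begin{equation}\label{rec}
d_{j+1}=d_j+(p-1)\beta_j-r_j.
\end{equation}
\end{enumerate}
Its \emph{length} is $d_1$, its \emph{weight} is $\sum_jr_jp^{n-j+1}$, and its
\emph{degree} is $\sum_j\left((p-1)\beta_j+r_j(p^{n-j+1}-1)\right)$.
\end{definition}

Let $C$ be the \v Cech complex of $\Spec S\setminus0$, for the cover by the open
sets $v_i\neq0$. We grade $K\otimes_SC$ cohomologically, with $K_s$ in position
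$-s$.

\begin{proposition}\label{symbols}
If $H^i(K\otimes_SC)$ is non-zero in a given degree, length and weight, then
there is a symbol of that degree, length and weight having exactly $i$ negative
pairs.
\end{proposition}

\begin{proof}
Give $\xi_k$ multidegree $0$ and $\tau_k$ multidegree $\epsilon_1$. By
Lemma~\ref{split}, $H^i(K\otimes_SC)$ is a summand of
$H^i(T'\otimes_SK\otimes_SC)$. The latter is the part with multidegree in
$\Z\epsilon_1$ of the hypercohomology of $T\otimes_SK$ on $Y$.

We replace $T\otimes_SK$ by the Koszul complex
$$
L=T[x_{j,k}\mid k\geq n-j+1]\otimes\Lambda(y_{j,k}\mid k\geq n-j+2),
\qquad 1\leq j\leq n,
$$
where $x_{0,k}=0$ and
$$
\partial y_{j,k}=a_jx_{j,k}+b_jx_{j,k-1}^p-x_{j-1,k}.
$$
Both $x_{j,k}$ and $y_{j,k}$ have degree $p^k-1$ and weight $p^k$. Their
multidegrees are $\epsilon_{j+1}$ and $\epsilon_j$ respectively.

Define a map of differential algebras $L\to T\otimes_SK$ by sending $x_{j,k}$ to
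the coefficient of $F^k$ in $u_{j+1}\cdots u_n\xi$, sending $y_{1,k}$ to
$\tau_k$, and sending the other $y_{j,k}$ to zero. It preserves all the gradings.
For $j\geq2$, the elements $\partial y_{j,k}$ may be used as polynomial
generators in place of the $x_{j-1,k}$. So the subalgebra of $L$ obtained by
omitting the $y_{1,k}$ resolves $T[\xi_1,\xi_2,\dots]$, and hence our map is a
quasi-isomorphism.

Now filter $L$ increasingly, by giving $x_{j,k}$ and $y_{j,k}$ filtration
$jp^k$. In each weight this filtration is finite. Passing to the associated
graded complex removes the term $x_{j-1,k}$ from $\partial y_{j,k}$. The result
is the tensor product over $\Fp$ of $n$ complexes as in Lemma~\ref{rankone}, the
$j$th having $m=n-j+1$.

The structure sheaf of $\mathbb{A}^2\setminus0$ has $H^0$ with basis the
$a^\alpha b^\beta$ for $\alpha,\beta\geq0$, and $H^1$ with basis the
$a^\alpha b^\beta$ for $\alpha,\beta<0$. By the K\"unneth formula, the
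hypercohomology on $Y$ of the associated graded complex has basis
$$
\prod_{j=1}^na_j^{\alpha_j-\nu(r_j)}\,b_j^{\beta_j}\,x_{j,n-j+1}^{r_j},
$$
where each pair $(\alpha_j,\beta_j)$ is non-negative or negative. The
cohomological degree is the number of negative pairs. The coefficient of
$\epsilon_{j+1}$ in the multidegree of this monomial vanishes exactly
when~(\ref{rec}) holds, and the degree, length and weight are as in the
definition of a symbol. The spectral sequence of the filtration completes the
proof.
\end{proof}

Put $\Delta=1+p+\dots+p^n$.

\begin{lemma}\label{ineq}
Let $X$ be a symbol of negative length and of weight at least $p^{n+1}$, with
exactly $s\geq1$ non-negative pairs. Then
$$
\deg X+\len X\geq(p-2)\Delta+s.
$$
\end{lemma}

\begin{proof}
Define $d_{n+1}$ by~(\ref{rec}). Put $\omega_i=r_ip^{n-i+1}$ and
$\omega=\sum\omega_i$. Summing~(\ref{rec}) gives
$\deg X+\len X=d_{n+1}+\omega$.

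Let $j$ and $l$ be the positions of the first and last non-negative pairs.
By~(\ref{rec}), the sequence $d_i$ decreases at each negative pair. So
$-\nu(r_j)\leq d_j\leq d_1<0$, and in particular $r_j\geq1$.

At position $l$, we have
$$
d_{l+1}=\alpha_l+p\beta_l-\nu(r_l)-r_l\geq\frac{\varsigma(r_l)-pr_l}{p-1}.
$$
For $i>l$, we have $\beta_i=d_i+\nu(r_i)-\alpha_i\geq d_i$, and so
$d_{i+1}\geq pd_i-r_i$. Therefore
$$
d_{n+1}\geq p^{n-l}d_{l+1}-\sum_{i>l}p^{n-i}r_i
\geq\frac1{p-1}\Big(\varsigma(r_l)-\sum_{i\geq l}\omega_i\Big).
$$
Since $\omega\geq p^{n+1}=(p-1)\Delta+1$, it follows that
\begin{align*}
(p-1)(d_{n+1}+\omega)
&\geq(p-2)\omega+\varsigma(r_l)+\sum_{i<l}\omega_i\\
&\geq(p-1)(p-2)\Delta+\Big(p-2+\varsigma(r_l)+\sum_{i<l}\omega_i\Big).
\end{align*}
We must show that the last bracket is at least $(p-1)s$. If $s=1$, then $l=j$ and
$\varsigma(r_l)\geq1$. If $s\geq2$, then $j<l$ and $n-j+1\geq s$, so
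$\omega_j\geq p^s\geq(p-1)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
Suppose first that $c<s$. A monomial of $K_s$ has degree at least
$\sum_{k=n+1}^{n+s}(p^k-1)$, while a form of length $c$ has degree at most
$c(p^n-1)$. So the existence of a non-zero map of type $(s,c,e)$ implies
$$
e+c\leq(s-1)p^n-\sum_{k=n+1}^{n+s}(p^k-1)\leq1-p^{n+1}.
$$

Now let $c\geq s$. The cohomology of $C$ consists of $H^0(C)=S$ and $N=H^n(C)$,
which has basis the monomials in $v_0,\dots,v_n$ with all exponents negative.
Taking the coefficient of $(v_0\cdots v_n)^{-1}$ identifies $N$ with the graded
dual of $S$. Thus $H^{s,c,e}$ is dual to the part of $H_s(K\otimes_SN)$ of
$$
\text{length }\ s-c-n-1\quad\text{and degree }\ -e-\Delta+n+1.
$$
This part is non-zero in some weight $\omega$, and $\omega\geq p^{n+1}$ because
$s\geq1$.

The length here is negative, and $K$ vanishes in negative lengths. So the exact
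triangle $S\to C\to N[-n]$ shows that
$H_s(K\otimes_SN)\cong H^{n-s}(K\otimes_SC)$ in this length.
Proposition~\ref{symbols} supplies a symbol with exactly $s$ non-negative pairs,
and Lemma~\ref{ineq} gives
$$
s-c-e-\Delta\geq(p-2)\Delta+s.
$$
That is, $e+c\leq-(p-1)\Delta=1-p^{n+1}$.
\end{proof}

We shall also need a supply of elements of $\Hom_S(M,S)$.

\begin{lemma}\label{leading}
Let $0\leq h\leq n$ and $\gamma\in B_h$. For all large $c$, there is a
homogeneous map $\chi_{\gamma,c}:M\to S$ such that, modulo $(v_0,\dots,v_{h-1})$,
$$
\chi_{\gamma,c}(\xi^\gamma)\equiv v_h^c
\quad\text{and}\quad
\chi_{\gamma,c}(\xi^\delta)\equiv0\ \text{ for all other }\delta\in B_h.
$$
\end{lemma}

\begin{proof}
Over a ring in which $v_0,\dots,v_{h-1}$ vanish and $v_h$ is a unit, $f_k/v_h$ is
monic of degree $p^h$ in $\xi_{k-h}$ and otherwise involves only earlier
variables. So the $f_k$ form a regular sequence, and the quotient has basis
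$\{\xi^\delta\mid\delta\in B_h\}$. In particular, the fibres of $K$ at points of
$\Spec S\setminus0$ have homology only in position zero. Hence each weight
summand of $M$ is locally free on $\Spec S\setminus0$, and so becomes projective
on inverting $v_h$.

On the summand containing $\xi^\gamma$, we may therefore lift the coordinate
function of $\xi^\gamma$ from $S[v_h^{-1}]/(v_0,\dots,v_{h-1})$ to
$S[v_h^{-1}]$, homogeneously. Multiply by $v_h^c$ to clear denominators, and
extend by zero to the other weights.
\end{proof}

\section{Operations for $\bpn$}

We return to topological degrees, which are twice those of the preceding section.
Let $\Rh$ be the $p$-completion of $R$. We identify $S$ with the $\m$-adic
associated graded ring of $\Rh_*=\Z_p[v_1,\dots,v_n]$. If $\phi:W\to\Rh_*$ is a
homogeneous functional with values in $\m^c$, its \emph{leading term} is the map
$K_0\to S$ which sends $\xi^\gamma$ to the class of $\phi(t^\gamma)$ in
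$\m^c/\m^{c+1}$.

\begin{proposition}\label{complete}
For $k<2p^{n+1}-1$, composition with $\rho$ gives an isomorphism
$$
\Rh^k(R)\cong\Hom^k_{R_*}(V,\Rh_*).
$$
If $k=-2e$ is in this range, then every element of $H^{0,c,e}$ is the leading
term of an element of this group.
\end{proposition}

\begin{proof}
For $X=R$ and $X=BP$, consider the mod $p$ Adams spectral sequence
$$
\Ext_{\mathcal A}(H^*R,H^*X)\Longrightarrow\Rh^*(X).
$$
We recall its $E_2$-term; see~\cite[Sections 2 and 3.1]{lee}. Since
$H^*R=\mathcal A/\!/\Lambda(Q_0,\dots,Q_n)$, this is the cohomology of
$H^*X\otimes S$ with differential $\sum Q_i\otimes v_i$. In terms of the
conjugate Milnor generators, $H_*BP=\Fp[\xi_1,\xi_2,\dots]$, with $t_k$ mapping
to $\xi_k$. Also $H_*R=H_*BP\otimes\Lambda(\tau_{n+1},\dots)$, additively if
$p=2$, and the $Q_i$ act as derivations with $Q_i\tau_k=\xi_{k-i}^{p^i}$.

So for $X=R$, the $E_2$-term is the sum of the groups $H^{s,c,e}$, placed in
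Adams filtration $c$ and cohomological degree $k=s-2e$. For $X=BP$, it consists
of all the homogeneous maps $K_0\to S$. Both are finite in each bidegree, so the
spectral sequences converge strongly~\cite{boardman}. The one for $BP$ collapses
and is generated over $S$ by its zero line. Thus the Adams filtration on
$\Rh^*(BP)=\Hom_{R_*}(W,\Rh_*)$ is the $\m$-adic filtration on values, and a
functional is detected by its leading term.

By Theorem~\ref{vanish}, a non-zero class with $s\geq1$ satisfies
\begin{equation}\label{line}
k\geq2p^{n+1}-1+2c.
\end{equation}
Hence for $k<2p^{n+1}-1$ the $E_2$-term for $R$ has only $s=0$, and so is
concentrated in even degrees. A differential raises $k$ by one and $c$ by at
least two, so by~(\ref{line}) none enters or leaves this range. On associated
graded groups, the map $\rho^*:\Rh^k(R)\to\Rh^k(BP)$ is therefore the inclusion
of $\Hom_S(M,S)$ in $\Hom_S(K_0,S)$. This proves that $\rho^*$ is injective, and
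gives the claim about leading terms.

The map $\theta\rho$ kills the ideal $(v_{n+1},v_{n+2},\dots)$ of $BP_*$.
Rationally $W$ is spanned over $R_*$ by $\eta_R(BP_*)$, so the functional of
$\theta\rho$ factors through $V$. Conversely, suppose that $\phi$ factors through
$V$ and has values in $\m^c$. By~(\ref{modsquare}), the equation
$\phi(w_jt^\gamma)=0$ for $j>n$ shows that the leading term of $\phi$ kills
$f_j\xi^\gamma$. So there is $\theta_c\in\Rh^k(R)$, of filtration at least $c$,
such that $\phi-\theta_c\rho$ has values in $\m^{c+1}$. Repeating this step, and
using completeness of the Adams filtration, we find that $\phi$ is in the image
of $\rho^*$.
\end{proof}

We pass to $p$-local operations by successive approximation, as
in~\cite{ap,lee}.

\begin{lemma}\label{approx}
Let $k<2p^{n+1}-1$ be even and let $d\geq0$.
\begin{enumerate}
\item The action map $\Rh^k(R)\to\prod_{i\leq d}\Hom(R_i,\Rh_{i-k})$ has finite
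cokernel.
\item Let $u:R_*\to\Rh_{*-k}\otimes\Q$ be a homomorphism which takes $R_i$ into
$R_*\otimes\Q$ for $i<d$. Then there is $\psi\in\Rh^k(R)$, acting as zero on
$R_i$ for $i<d$, such that $u-p\psi_*$ takes all of $R_*$ into $R_*\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation on the $t^\gamma$, for $\gamma\in B_0$ and $|t^\gamma|\leq d$, gives a
$\Z_p$-linear map
$$
\Rh^k(R)\to P=\bigoplus_\gamma\Rh_{|t^\gamma|-k}.
$$
Let $F^cP$ be the $\m$-adic filtration. For large $c$, we have
$F^{c+1}P=pF^cP$, and $F^cP/F^{c+1}P$ has a basis consisting of elements
$v_0^{c'}v^\lambda$ in the various summands, with $c'$ large. By
Lemma~\ref{leading}, such a basis element in the summand $\gamma$ is the image of
an operation with leading term $v^\lambda\chi_{\gamma,c'}$. By Nakayama's lemma,
the image contains $F^cP$.

These $t^\gamma$, and the monomials in $w_1,\dots,w_n$ of degree at most $d$, are
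two bases for the $R_*\otimes\Q$-submodule of $V\otimes\Q$ generated in degrees
at most $d$. The action on coefficients is evaluation on the second basis, so~(1)
follows.

By (1), the operations acting as zero below degree $i$ induce a subgroup of
finite index in $\Hom(R_i,\Rh_{i-k})$. Since $\Q_p=\Q+p^c\Z_p$ for every $c$, we
may successively choose such operations $\psi_i$, for $i\geq d$, so that
$u-p(\psi_d+\dots+\psi_i)_*$ takes $R_i$ into $R_*\otimes\Q$. The functional of
$\psi_i$ vanishes on $V$ below degree $i$. So $\psi=\sum\psi_i$ is a functional
on $V$, and Proposition~\ref{complete} gives (2).
\end{proof}

\begin{theorem}\label{ops}
For $k<2p^{n+1}-1$, composition with $\rho$ gives an isomorphism
$$
R^k(R)\cong\Hom^k_{R_*}(V,R_*).
$$
In particular, operations of these degrees are determined by their actions on
coefficients.
\end{theorem}

\begin{proof}
The cofibre $Q$ of $R\to\Rh$ is a rational spectrum, with
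$Q_*=(\Rh_*\otimes\Q)/(R_*\otimes\Q)$. So $Q^k(R)=\Hom^k(R_*,Q_*)$, which is zero
for $k$ odd. Consider the exact sequence
$$
\Rh^{k-1}(R)\to Q^{k-1}(R)\to R^k(R)\to\Rh^k(R)\to Q^k(R).
$$
If $k$ is odd, the first map is onto by Lemma~\ref{approx}(2), and
$\Rh^k(R)=0$. Both sides of the asserted isomorphism are then zero. If $k$ is
even, $R^k(R)$ is the subgroup of $\Rh^k(R)$ whose action preserves $R_*$.
By~(\ref{rational}), this consists of the functionals on $V$ with values in
$R_*$, and these are determined by their actions.
\end{proof}

The range cannot be improved. Indeed, the connecting map for multiplication by
$v_{n+1}$ gives a composite
$$
R\to\Sigma^{2p^{n+1}-1}BP\langle n+1\rangle\to\Sigma^{2p^{n+1}-1}R.
$$
This is detected by $Q_{n+1}$ in cohomology, but acts as zero on coefficients.

\begin{proposition}\label{enough}
\begin{enumerate}
\item Let $k\leq0$ be even. Any finite family of homomorphisms
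$R_i\to R_{i-k}$, for $i\leq d$, has a non-zero integer multiple which is induced
by an element of $R^k(R)$.
\item Let $1\leq h\leq n$ and $\gamma\in B_h$. There are an integer $c$ and a
homogeneous functional $\phi:V\to R_*$ such that, modulo $I_h$, we have
$\phi(t^\gamma)\equiv v_h^c$ and $\phi(t^\delta)\equiv0$ for every other
$\delta\in B_h$ with $|t^\delta|\leq|t^\gamma|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), realize a multiple by an element of $\Rh^k(R)$, using
Lemma~\ref{approx}(1). Then correct it above degree $d$, using
Lemma~\ref{approx}(2).

For (2), take $c$ so large that $\chi_{\gamma,c}$ exists and does not lower
degree. By Proposition~\ref{complete}, it is the leading term of a functional
$\phi:V\to\Rh_*$. The required congruences then hold modulo $I_h+\m^{c+1}$, and
they concern elements of degree at most $c|v_h|$. The image of $\m^{c+1}$ in
$\Fp[v_h,\dots,v_n]$ is zero in those degrees, so they hold modulo $I_h$.
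Finally, by Lemma~\ref{approx}(2), we can change $\phi$ by a multiple of $p$ so
that its values lie in $R_*$.
\end{proof}

For $p$ odd or $n\leq3$, the case $k=0$ of part (1) is due to
Lee~\cite[Theorem 1.11]{lee}. We can now complete his results at the prime $2$.
We say that a $p$-local spectrum has finite type if it is bounded below and its
homotopy groups are finitely generated over $\Zpl$.

\begin{corollary}\label{unique}
Let $p$ be any prime and let $n\geq1$.
\begin{enumerate}
\item The group $\Ext^{c,c+j}_{\mathcal A}(H^*R,H^*R)$ is zero if $j$ is odd and
$j+2c>1-2p^{n+1}$.
\item Let $X$ be a $p$-local spectrum of finite type. Every isomorphism
$H^*R\cong H^*X$ of $\mathcal A$-modules is induced by an equivalence
$X\simeq R$.
\end{enumerate}
\end{corollary}

\begin{proof}
A class of odd degree has $s\geq1$, so (1) is~(\ref{line}) with $j=-k$. It
follows that the isomorphism in (2) survives the Adams spectral sequence for maps
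$X\to\Rh$, giving an equivalence of $p$-completions.

Now apply~\cite[Theorem 1.10]{lee}. This says that, for $p$-local spectra $X$ and
$R$ of finite type, an equivalence of $p$-completions agrees modulo $p$ with an
equivalence $X\simeq R$, provided that $[R,R]\otimes\Q$ maps onto
$\prod_{i\leq d}\operatorname{End}(\pi_iR\otimes\Q)$ for every $d$. That
hypothesis is Proposition~\ref{enough}(1).
\end{proof}

Lee's conjecture also includes a vanishing line for maps from $\bpn$ to
$BP\langle m\rangle$ with $m<n$, but he proves that case himself. So the
corollary and its proof establish~\cite[Conjecture 1.5]{lee} in full. In
particular, the choice of generators $v_i$ does not affect the spectrum $\bpn$.

\section{Operations for $E(n)$}

Write $A=E(n)_*=v_n^{-1}R_*$ and $V_A=A\otimes_{R_*}V$. By Landweber exactness,
$$
\Gamma=E(n)_*E(n)=V_A[w_n^{-1}].
$$

A map of $A$-modules is called \emph{pure} if it is injective after tensoring
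with every $A$-module. We use the following facts about Mittag-Leffler modules,
from~\cite[Part II]{rg}; see also the chapter on commutative algebra
in~\cite{stacks}.
\begin{enumerate}
\item[(a)] Over a Noetherian ring, any product of copies of the ring is flat and
Mittag-Leffler.
\item[(b)] A pure submodule of a Mittag-Leffler module is Mittag-Leffler.
\item[(c)] A directed colimit of Mittag-Leffler modules along pure maps is
Mittag-Leffler.
\item[(d)] A countably generated flat Mittag-Leffler module is projective.
\end{enumerate}
We also recall a standard criterion.

\begin{lemma}\label{pure}
Let $u:P\to P'$ be a map of flat $A$-modules which is injective after tensoring
with each residue field of $A$. Then $u$ is pure and its cokernel is flat.
\end{lemma}

\begin{proof}
For a prime $\mathfrak p$, the module $P/\mathfrak pP$ is torsion free over
$A/\mathfrak p$, so $u\otimes A/\mathfrak p$ is injective. Since $P'$ is flat,
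the class of modules $N$ for which $u\otimes N$ is injective is closed under
extensions. It is also closed under directed colimits, so it contains all
modules. The exact sequence for $\operatorname{Tor}$ shows that the cokernel is
flat.
\end{proof}

\begin{theorem}\label{proj}
The module $E(n)_*E(n)$ is projective over $E(n)_*$.
\end{theorem}

\begin{proof}
Every residue field $\kappa$ of $A$ is as in Lemma~\ref{fibres}, for some
$h\leq n$. Apply Lemma~\ref{pure} to multiplication by $w_{n+1},w_{n+2},\dots$ on
the successive quotients of $A\otimes_{R_*}W$, and pass to the colimit. This
shows that $V_A$ is flat. One more application shows that multiplication by $w_n$
on $V_A$ is pure.

We claim that the evaluation map $V_A\to\prod_\phi A$ is pure, where $\phi$ runs
over the homogeneous functionals $V\to R_*$. By Lemma~\ref{pure}, it suffices to
show that each non-zero $x\in\kappa\otimes_{R_*}V$ has $\phi(x)\neq0$ for some
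$\phi$.

If $h\geq1$, write $x=\sum_{\gamma\in B_h}x_\gamma t^\gamma$, and choose
$t^\gamma$ of largest degree with $x_\gamma\neq0$.
Proposition~\ref{enough}(2) gives $\phi$ with $\phi(x)=x_\gamma v_h^c\neq0$. If
$h=0$, expand $x$ in monomials in $w_1,\dots,w_n$, using~(\ref{rational}).
Proposition~\ref{enough}(1) gives $\phi$ which sends one of the monomials that
occur to a non-zero integer multiple of a power of $v_n$, and kills the others.
Again $\phi(x)\neq0$. This proves the claim.

By (a) and (b), $V_A$ is Mittag-Leffler. Now $\Gamma$ is the colimit of copies of
$V_A$ along multiplication by $w_n$. So it is flat, countably generated and,
by~(c), Mittag-Leffler. The result follows from (d).
\end{proof}

A graded module which is projective is a summand of a graded free module. So the
universal coefficient theorem~\cite[III.13]{adams} gives
\begin{equation}\label{Eops}
E(n)^0(E(n))\cong\Hom^0_A(\Gamma,A).
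\end{equation}
Since $\Gamma\otimes\Q=(A\otimes\Q)\otimes_\Q(A\otimes\Q)$, these operations too
are determined by their actions on coefficients.

\section{Diagonal Operations}

\begin{definition}
Let $E=BP$, $\bpn$ or $E(n)$. Following~\cite{gw}, we call $\theta\in E^0(E)$
\emph{diagonal} if it acts on each group $E_{2(p-1)i}$ as multiplication by some
$\mu_i\in\Zpl$. These operations form a ring $D_E$, which we identify with the
ring of the corresponding sequences $\mu=(\mu_i)$. Here $i\geq0$ in the
connective cases, and $i\in\Z$ for $E(n)$.
\end{definition}

\begin{proposition}\label{diag}
For $E=\bpn$ or $E(n)$, we have $Z\left(E^0(E)\right)=D_E$.
\end{proposition}

\begin{proof}
Diagonal operations are central, because the action on coefficients is faithful.
Conversely, let $\theta$ be central. If $E=\bpn$, then by
Proposition~\ref{enough}(1) the action of $\theta$ on $R_i$ commutes with a
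non-zero multiple of every endomorphism of $R_i$. It is therefore a scalar.

Let $E=E(n)$. The ring $A$ is a domain, with non-zero elements in every degree
divisible by $2(p-1)$. As $\theta$ commutes with multiplication by elements of
$A_0$, the map $\theta_*$ is $A_0$-linear. Given $x,y\in A_i$, choose a non-zero
$z\in A_{-i}$. Computing $\theta_*(xyz)$ in two ways gives
\begin{equation}\label{cross}
x\,\theta_*(y)=y\,\theta_*(x).
\end{equation}
Let $\psi$ be any operation of degree zero. Its functional takes the element
$$
x\,\eta_R(\theta_*x)-\theta_*(x)\,\eta_R(x)\in\Gamma
$$
to $x\,\theta_*(\psi_*x)-\theta_*(x)\,\psi_*(x)$, which is zero
by~(\ref{cross}).

By Theorem~\ref{proj}, homogeneous functionals separate the elements of $\Gamma$.
Multiplying them by non-zero elements of $A$, we see that those of degree zero
already do so. Hence $x\otimes\theta_*x=\theta_*x\otimes x$ in
$\Gamma\otimes\Q$, and so $\theta_*x\in\Q x$. By~(\ref{cross}), the ratio is the
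same for all non-zero $x\in A_i$. Taking $x$ to be a monomial shows that it lies
in $\Zpl$.
\end{proof}

\section{Congruences}

For a sequence $\mu=(\mu_i)_{i\geq0}$ in $\Zpl$, let
$$
\bar\mu:BP_*(BP)\to BP_*\otimes\Q
$$
be the left $BP_*$-linear map with $\bar\mu(\eta_Rx)=\mu_ix$ for
$x\in BP_{2(p-1)i}$. Then $\mu\in D_{BP}$ if and only if $\bar\mu$ takes values
in $BP_*$. This condition is the system of congruences studied
in~\cite[Section 7]{gw}.

\begin{proposition}\label{cong}
A sequence $\mu$ lies in $D_{\bpn}$ if and only if $\rho_*\bar\mu$ takes values
in $R_*$. Moreover, $D_{\bpn}=D_{BP}=g^0(g)$ as rings of sequences.
\end{proposition}

\begin{proof}
The map $\rho_*\bar\mu$ induces a functional $V\to R_*\otimes\Q$, and this is the
only one with action $\mu$. So the first statement follows from
Theorem~\ref{ops}. Using it for both $n$ and $1$, and composing with the
projections $BP_*\to\bpn_*\to BP\langle1\rangle_*$, we obtain
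$$
D_{BP}\subseteq D_{\bpn}\subseteq D_{BP\langle1\rangle}=g^0(g).
$$
Finally, $g^0(g)\subseteq D_{BP}$ by Theorem~\ref{known}.
\end{proof}

Only the existence of the infinite sums for $BP$ was used here. The argument thus
also recovers the equality $D_{BP}=g^0(g)$ of~\cite{gw}.

For a two-sided sequence $\mu=(\mu_i)_{i\in\Z}$ and $r\geq0$, let
$\mu[r]=(\mu_{i-r})_{i\geq0}$.

\begin{proposition}\label{percong}
A two-sided sequence $\mu$ lies in $D_{E(n)}$ if and only if $\mu[r]\in g^0(g)$
for every $r\geq0$.
\end{proposition}

\begin{proof}
Define $\bar\mu:\Gamma\to A\otimes\Q$ as above. By~(\ref{Eops}),
$\mu\in D_{E(n)}$ exactly when $\bar\mu$ takes values in $A$. The $A$-module
$\Gamma$ is generated by the elements $x\,\eta_R(y)$, where $x\in BP_*(BP)$ and
$y\in A$ is a monomial of degree $-2(p-1)r$ for some $r\geq0$. Every $r\geq0$
occurs. Checking on $x\in\eta_R(BP_*)$, we find that
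$$
\bar\mu\left(x\,\eta_R(y)\right)=y\cdot\rho_*\overline{\mu[r]}(x).
$$
For $z\in R_*\otimes\Q$, we have $yz\in A$ if and only if $z\in R_*$. Now apply
Proposition~\ref{cong}.
\end{proof}

\section{The Centre of the Ring of Degree Zero Operations}

By Proposition~\ref{cong}, for each $\alpha\in\Zpl^\times$ there is a unique
operation $\Psi^\alpha\in\bpn^0(\bpn)$ acting on $\pi_{2i}$ as multiplication by
$\alpha^i$. So the operations $\varphi_m$ of Section~2 are defined for $\bpn$.
The functional of $\varphi_m$ vanishes on $V$ below degree $2(p-1)m$, so by
Theorem~\ref{ops} infinite linear combinations of them are defined too.

\begin{definition}
The \emph{Adams subalgebra} of $\bpn^0(\bpn)$ is
$$
A_{\bpn}=\Big\{\sum_{m\geq0}a_m\varphi_m\ \Big|\ a_m\in\Zpl\Big\}.
$$
\end{definition}

\begin{theorem}\label{mainconn}
For every prime $p$ and every $n\geq1$,
$$
Z\left(\bpn^0(\bpn)\right)=A_{\bpn}\cong g^0(g).
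$$
The isomorphism takes each sum $\sum a_m\varphi_m$ to the same sum for $g$.
\end{theorem}

\begin{proof}
By Propositions~\ref{diag} and~\ref{cong}, the action on coefficients identifies
the centre with $g^0(g)$. By Theorem~\ref{known}, the sequences which occur are
precisely those of the sums $\sum a_m\varphi_m$, each occurring once. An
operation is determined by its action, so the centre is $A_{\bpn}$.
\end{proof}

By Corollary~\ref{unique}, the theorem applies to every $p$-local spectrum of
finite type with the cohomology of $\bpn$. We finish with the periodic theories.

\begin{theorem}\label{mainper}
For every prime $p$ and every $n\geq1$, there is a ring isomorphism
$$
Z\left(E(n)^0(E(n))\right)\cong G^0(G),
$$
under which corresponding operations act by the same scalar in each degree.
\end{theorem}

\begin{proof}
By Proposition~\ref{diag}, the centre is $D_{E(n)}$. By
Proposition~\ref{percong}, this ring of sequences does not depend on $n$. For
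$n=1$, the non-zero coefficient groups have rank one, so every operation of
degree zero is diagonal and $D_{E(1)}=G^0(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J.~F.~Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem{ac} J.~F.~Adams and F.~W.~Clarke, Stable operations on complex
$K$-theory, \emph{Illinois J. Math.} \textbf{21} (1977), 826--829.

\bibitem{ap} J.~F.~Adams and S.~B.~Priddy, Uniqueness of $BSO$, \emph{Math.
Proc. Cambridge Philos. Soc.} \textbf{80} (1976), 475--509.

\bibitem{al} V.~Angeltveit and J.~A.~Lind, Uniqueness of $\bpn$, \emph{J.
Homotopy Relat. Struct.} \textbf{12} (2017), 17--30.

\bibitem{baker} A.~Baker, $I_n$-local Johnson--Wilson spectra and their Hopf
algebroids, \emph{Doc. Math.} \textbf{5} (2000), 351--364.

\bibitem{boardman} J.~M.~Boardman, Conditionally convergent spectral sequences,
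\emph{Contemp. Math.} \textbf{239} (1999), 49--84.

\bibitem{ccw} F.~Clarke, M.~Crossley and S.~Whitehouse, Algebras of operations
in $K$-theory, \emph{Topology} \textbf{44} (2005); arXiv:math/0401414.

\bibitem{gw} I.~G\'alvez and S.~Whitehouse, Infinite sums of Adams operations
and cobordism, \emph{Math. Z.} \textbf{251} (2005); arXiv:math/0406363.

\bibitem{gw2} I.~G\'alvez-Carrillo and S.~Whitehouse, Central cohomology
operations and $K$-theory, \emph{Proc. Edinb. Math. Soc.} \textbf{57} (2014);
arXiv:1204.3025.

\bibitem{hochster} M.~Hochster, Contracted ideals from integral extensions of
regular rings, \emph{Nagoya Math. J.} \textbf{51} (1973), 25--43.

\bibitem{lee} D.~J.~Lee, Uniqueness of $p$-local truncated Brown--Peterson
spectra, arXiv:2405.00889.

\bibitem{ore} O.~Ore, On a special class of polynomials, \emph{Trans. Amer.
Math. Soc.} \textbf{35} (1933), 559--584.

\bibitem{rav} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups
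of spheres}, Academic Press, 1986.

\bibitem{rg} M.~Raynaud and L.~Gruson, Crit\`eres de platitude et de
projectivit\'e, \emph{Invent. Math.} \textbf{13} (1971), 1--89.

\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem{sw} M-J.~Strong and S.~Whitehouse, Infinite sums of additive unstable
Adams operations and cobordism, arXiv:0812.1481.

\end{thebibliography}

\end{document}
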